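# Word equations have bounded witnesses: core spanners, FC, and the regular languages they define

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the auxiliary variables of a word equation can always be chosen as products of boundedly many letters and factors of its parameters. This remains true with regular constraints. Hence the existential theory of concatenation has exactly the expressive power of its finite-model version, existential-positive FC, and core spanners have exactly the power of word equations with regular constraints.

We then determine which regular languages word equations can express. They are the finite unions of products of words, languages $w^*$, and $A^*$, and this can be tested on a DFA in polynomial time. We also solve this problem for word equations with length constraints. Finally, we characterize the regular languages at every level of the quantifier alternation hierarchy of FC.

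## 1. Introduction

### 1.1 The logics

Fix a finite alphabet $A$. An **EC formula** is an existentially quantified Boolean combination of word equations, with variables ranging over $A^*$. A language or relation is *expressible by word equations* if an EC formula defines it [KMP]. The logic EC[REG] also allows atoms $x\in K$ with $K$ regular. A *length constraint* is an atom whose truth depends only on the lengths of the variables.

The logic **FC** [FP] is first-order logic evaluated on a word $w$, with variables ranging over the factors of $w$. Its atoms are $x=yz$, $x=a$ for $a\in A\cup\{\varepsilon\}$, and $x=\mathsf w$, where $\mathsf w$ denotes the whole word. The constant $\mathsf w$ is redundant in full FC but matters for fragments.

EP-FC is the existential-positive fragment of FC, and EP-FC[REG] adds regular constraints to it. The latter captures the *core spanners* of [FKRV]; see [F, FP]. As usual, $\Sigma_n$ denotes prenex formulas with $n$ alternating, possibly empty, quantifier blocks starting with $\exists$. Their Boolean combinations form $\mathrm B\Sigma_n$.

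### 1.2 Previous results

Thompson, Schweikardt and Freydenberger [TSF] proved that the FC-definable regular languages form the star-free closure of the languages $w^*$. They showed that testing this on a minimal DFA is PSPACE-complete. They proposed the fragments of FC as the next problem, especially EP-FC, because of its connection with core spanners and word equations. Three questions stand out.

1. **Is EP-FC as expressive as word equations?** EP-FC is contained in EC, and core spanners are contained in EC[REG] [FH, F, FP]. Freydenberger [F] left open whether core spanners define all EC[REG] languages. The difficulty is that an auxiliary variable need not be a factor of the input.

2. **Which regular languages are expressible by word equations?** Inexpressibility results go back to Büchi and Senger [BS] and to Karhumäki, Mignosi and Plandowski [KMP]. The best result we know is by Day, Ganesh, Grewal, Konefal and Manea [D+]. It characterizes the expressible *thin* regular languages, meaning those that avoid some factor, and gives partial results for the others.

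3. **Which regular languages lie at each alternation level of FC?** The theorem of [TSF] describes only the union of all levels.

We answer all three.

### 1.3 New results

**Theorem A (bounded witnesses).** *Let $\varphi(x_1,\dots,x_k)$ be an EC[REG] formula.*

1. *One can compute a number $C$ with the following property. Whenever $\varphi(u_1,\dots,u_k)$ holds, its quantified variables can be chosen as products of at most $C$ words, each of which is a letter or a factor of some $u_i$.*
2. *One can compute an EP-FC[REG] formula that agrees with $\varphi$ on all tuples of factors of every word. If $\varphi$ is in EC, this formula is in EP-FC.*

**Corollary 1.**

1. *EC and EP-FC define the same languages.*
2. *The languages definable by core spanners, and the relations selectable by them, are exactly those definable in EC[REG].*
3. *Every language expressible by word equations is in $\mathrm{AC}^0$.*
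4. *A solvable word equation of length $\ell$ with $k$ occurrences of variables has a solution of length at most $C_k\ell$, where $C_k$ is computable from $k$ alone.*

An **obstruction** in a complete DFA consists of reachable states $p,q$ and words $u,v,s,t$ such that

- $u\ne v$ and $|u|=|v|$;
- $p\cdot u=p\cdot v=p$, $\;q\cdot u=q\cdot v=q$, and $p\cdot s=q$;
- $p\cdot t$ is accepting and $q\cdot t$ is not.

It is **balanced** if also $|s|=|u|$.

**Theorem B (regular languages of word equations).** *Let $L$ be accepted by a complete DFA $\mathcal A$.*

*(a) The following are equivalent:*

1. *$L$ is expressible by word equations;*
2. *$\mathcal A$ has no obstruction;*
3. *$L$ is a finite union of products of words, languages $w^*$, and $A^*$.*

*(b) The following are equivalent:*

1. *$L$ is expressible by word equations with length constraints (whether linear or arbitrary);*
2. *$\mathcal A$ has no balanced obstruction;*
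3. *$L$ is a finite union of products of words, languages $w^*$, and languages $(A^d)^*$.*

*Both properties are decidable from $\mathcal A$ in NL, hence in polynomial time.*

By contrast with (b), a recent preprint [U] announces that satisfiability with length constraints is undecidable.

A language is *bounded* if it is contained in some $w_1^*\cdots w_k^*$. Let Bd be the class of bounded regular languages, and Fin the class of finite languages. For a class $\mathcal C$, the logic FO[$\mathcal C$] has variables ranging over the positions $0,\dots,|w|$ between letters. It has the order, the constants min and max, and for each $K\in\mathcal C$ a predicate
$$K(i,j):\qquad i\le j\ \text{ and }\ w[i,j)\in K .$$

The levels $\Sigma_n[\mathrm{Fin}]$ and $\mathrm B\Sigma_n[\mathrm{Fin}]$ form the classical dot-depth hierarchy [Th]. The levels of FO[Bd] form the concatenation hierarchy based on the Boolean closure of Bd [PZ2]. A sentence *separates* $L_1$ from $L_2$ if it is true on all of $L_1$ and false on all of $L_2$.

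**Theorem C (every level of FC).** *Given regular languages $L_1,L_2$, one can compute a regular language $Q$ such that the following are equivalent for every $n\ge1$:*

1. *a $\Sigma_n$ sentence of FC separates $L_1$ from $L_2$;*
2. *a $\Sigma_n[\mathrm{Fin}]$ sentence separates $L_1\cap Q$ from $L_2\cap Q$;*
3. *a $\Sigma_n[\mathrm{Bd}]$ sentence separates $L_1$ from $L_2$.*

*The same holds for $\mathrm B\Sigma_n$. In particular, the regular languages at each level of FC are exactly the languages at that level of FO[Bd].*

Taking the union over $n$ recovers the star-free closure characterization of [TSF].

**Corollary 2.** *Separability and definability of regular languages are decidable for EC, for FC, and for the fragments $\Sigma_1,\Sigma_2,\Sigma_3,\mathrm B\Sigma_1,\mathrm B\Sigma_2$ of FC. If $|A|\ge2$, no level of FC contains all star-free languages.*

## 2. Preliminaries

We use the following standard facts.

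- **Periods** [Lo]. A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ (Fine–Wilf). Two words commute exactly when they are powers of a common word. Every primitive word has an unbordered conjugate, and distinct occurrences of an unbordered word never overlap.
- **Bounded languages** [GS]. The bounded regular languages are the finite unions of products of words and languages $w^*$. A regular language is bounded exactly when no state of a trim DFA for it has two non-commuting loops.
- **Decidability** [S]. Satisfiability of EC[REG] formulas is decidable.

A *triangular system* is a finite set of equations $x=yy'$ between variables, which need not be distinct.

An inequation $U\ne V$ can be written positively with new variables: one side is a proper prefix of the other, or the sides have different letters after a common prefix. So every EC[REG] formula is effectively a finite disjunction of existentially quantified conjunctions, each consisting of

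- a triangular system in which all the variables occur,
- conditions $x=a$ with $a\in A\cup\{\varepsilon\}$, and
- prescribed values $h(x)$, for a morphism $h$ from $A^*$ to a finite monoid.

We call this the *normal form*. It retains the original variables. For EC the monoid is trivial. Length constraints, if present, are carried along unchanged.

Let $\sigma$ be a solution of a triangular system. We call the words $\sigma(x)$ its *values*. A word $z$ **crosses** the equation $x=yy'$ if $z=z_1z_2$, where $z_1$ is a nonempty suffix of $\sigma(y)$ and $z_2$ is a nonempty prefix of $\sigma(y')$.

Given a nonempty word $z$, link two of its occurrences in a word if they share a letter. A *$z$-cluster* is the interval covered by a connected component of occurrences. The next lemma is a form of the cut argument of [KMP, PR].

**Lemma 3.** *Suppose $z$ crosses no equation, and let $f:A^+\to A^*$ be any map. In every value, replace each $z$-cluster spelling a word $c$ by $f(c)$. The result is a solution of the triangular system.*

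*Proof.* For an equation $x=yy'$, every occurrence of $z$ in $\sigma(y)\sigma(y')$ lies inside one of the two parts. So the clusters of $\sigma(x)$ are those of $\sigma(y)$ followed by those of $\sigma(y')$. ∎

## 3. Bounded witnesses

A set of words is *factorial* if it is closed under taking factors. Such a set $F$, if nonempty, contains $\varepsilon$. So $F^k$ is the set of products of at most $k$ words of $F$, and it is again factorial.

**Theorem 4.** *There is a computable function $C(n,m)$ with the following property. Let $\sigma_0$ solve a triangular system of $n$ equations. Let $h:A^*\to M$ be a morphism with $|M|\le m$, and let $F\supseteq A$ be factorial. Then there is a solution $\sigma$ such that, for every variable $x$:*

- *$h(\sigma(x))=h(\sigma_0(x))$;*
- *$\sigma(x)=\sigma_0(x)$ if $\sigma_0(x)\in F$;*
- *$\sigma(x)\in F^{C(n,m)}$.*

The bound is independent of $F$. We will show that, in a shortest solution, each word outside $F$ has only boundedly many disjoint occurrences. To do so we recode the solution as a solution of a system of bounded size, and apply the following lemma. Here $|u|_b$ is the number of occurrences of the letter $b$ in $u$.

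**Lemma 5.** *There is a computable function $B$ with the following property. Let $\tau$ solve a system of word equations with constants over an alphabet $\Gamma$, and let $g:\Gamma^*\to M$ be a morphism. Suppose that the total length of the system, the number of variables, $|\Gamma|$ and $|M|$ are all at most $s$. Then there is a solution $\tau'$ such that, for all variables $x$ and all $b\in\Gamma$,*
$$g(\tau'(x))=g(\tau(x)),\qquad |\tau'(x)|_b\le|\tau(x)|_b,\qquad |\tau'(x)|\le B(s).$$

*Proof.* Up to renaming, there are finitely many choices of the system, the morphism and the images $g(\tau(x))$. Fix one choice. Associate with each solution its vector of letter counts, indexed by the pairs $(x,b)$.

Build a list of solutions with the prescribed images, in the manner of [VJ]. At each stage, ask whether there is such a solution whose vector dominates no vector on the list. This condition is a Boolean combination of regular constraints, so the question is decidable. If the answer is yes, find one by search and add it.

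By Dickson's lemma the process stops. Every solution with the prescribed images then dominates a listed one. Let $B(s)$ be the largest length in any of the lists. ∎

### Proof of Theorem 4

Replace $F$ by $F^m$, which costs a factor $m$ in the final bound. Now $F$ contains all words of length at most $m$. Call a word **foreign** if it is not in $F$. Every word with a foreign factor is foreign.

Choose $\sigma$ of least total length among the solutions with the first two required properties. Then:

> $(*)$ No solution of smaller total length has the same $h$-images as $\sigma$ and agrees with $\sigma$ on all variables whose values lie in $F$.

Put $\kappa=B(8n+m)+1$.

**Step 1. Every foreign factor $z$ of a value crosses some equation.**

Otherwise, use Lemma 3 to replace every $z$-cluster by a shortest word with the same $h$-image. Clusters have length greater than $m$, and their replacements have length less than $m$. Values in $F$ contain no cluster. This contradicts $(*)$.

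**Step 2. Let $Z$ be a set of foreign words of a common length $\ell$. Suppose that in every word, distinct occurrences of members of $Z$ start more than $\ell/4$ apart. Then each value has at most $\kappa$ occurrences of members of $Z$.**

Call these occurrences *markers*, and call a variable *active* if its value contains a marker. Cut each active value at the starting points of all its markers:
$$\sigma(x)=l_x\,b_1\cdots b_k\,r_x .$$
Here there are $k+1$ markers, and the words $b_i$ are nonempty.

As in compression arguments for word equations [J], we regard the pieces as letters. Introduce one letter $[b]$ for each word $b$ that arises, and let $\pi$ be the morphism with $\pi([b])=b$. Put $\tau(x)=[b_1]\cdots[b_k]$.

Consider an equation $x=yy'$. If $x$ is inactive, so are $y$ and $y'$. If $x$ is active, its markers are, from left to right, those of $\sigma(y)$, at most four that straddle the boundary, and those of $\sigma(y')$. So there is a word $\beta$ of at most five new letters for which the appropriate row of this table holds.

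| Active among $y,y'$ | Equation solved by $\tau$ | Identities in $A^*$ |
|---|---|---|
| both | $x=y\beta y'$ | $l_x=l_y,\quad \pi(\beta)=r_yl_{y'},\quad r_x=r_{y'}$ |
| only $y$ | $x=y\beta$ | $l_x=l_y,\quad \pi(\beta)r_x=r_y\sigma(y')$ |
| only $y'$ | $x=\beta y'$ | $l_x\pi(\beta)=\sigma(y)l_{y'},\quad r_x=r_{y'}$ |
| neither | $x=\beta$ | $l_x\pi(\beta)r_x=\sigma(y)\sigma(y')$ |

The middle column gives a *derived system* of total length at most $8n$, with at most $5n$ constants. By the last column, every solution $\tau'$ of the derived system yields a solution of the original system: give each active $x$ the value $l_x\pi(\tau'(x))r_x$, and leave the inactive variables unchanged. All variables with values in $F$ are inactive.

The derived alphabet may be large, so we reduce it. For each element of $M$ of the form $h(b)$, choose a representative letter $[b]$ with $|b|$ least. In $\tau$, replace every letter that is not a constant of the derived system by its representative. The result is a solution over at most $5n+m$ letters. It has the same lengths and $h\pi$-images as $\tau$, and its $\pi$-images are no longer.

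Apply Lemma 5 to this solution, with $g=h\pi$. If some $|\tau(x)|\ge\kappa$, then some letter count strictly decreases and none increases. Translating back contradicts $(*)$. So $k+1\le\kappa$ for every active variable.

**Step 3. If $q$ is unbordered and $q^t$ is foreign, then no value contains $q^{\kappa t}$.**

This is a relative form of the exponent-of-periodicity argument; compare [KP].

A *$q$-block* is a maximal sequence of adjacent occurrences of $q$, and its *exponent* is their number. Distinct blocks are disjoint. Fix a block in some value, and let $e_0$ be its exponent.

For each equation $x=yy'$, at most one block of $\sigma(x)$ straddles the boundary. If there is one, write its exponent as
$$e=i+c+j,\qquad c\in\{0,1\}, \tag{1}$$
where $i$ of its occurrences lie in $\sigma(y)$ and $j$ lie in $\sigma(y')$. If $i>0$, those $i$ occurrences form a block of $\sigma(y)$, and likewise for $j$. All other blocks on the two sides of the equation correspond exactly.

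Therefore, replacing every block $q^e$ in every value by $q^{f(e)}$ gives a solution, provided that $f(0)=0$ and $f(e)=f(i)+c+f(j)$ for each instance of (1).

Let $E$ consist of $e_0$ and the at most $3n$ numbers $e,i,j$ in these instances. Put $\alpha_e=\lfloor e/t\rfloor$. Each instance gives
$$\alpha_e=\alpha_i+\alpha_j+\delta\quad\text{for some }\delta\in\{0,1\}.$$
Read these as word equations over a one-letter alphabet, with variables indexed by $E$, and map the letter to $h(q^t)$. Lemma 5 gives another solution $(\alpha'_e)$ with
$$\alpha'_e\le\alpha_e,\qquad \alpha'_e<\kappa,\qquad h(q^t)^{\alpha'_e}=h(q^t)^{\alpha_e}.$$

Define $f(e)=e-t(\alpha_e-\alpha'_e)$ for $e\in E$, and $f(e)=e$ otherwise. Then $f$ satisfies the required conditions, $f(e)\le e$, and $h(q^{f(e)})=h(q^e)$. Also $f(e)=e$ for $e<t$, so values in $F$ are unchanged. By $(*)$ we must have $f(e_0)=e_0$. Thus $\alpha_{e_0}<\kappa$, which means $e_0<\kappa t$.

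**Step 4. A foreign word $z$ has at most $\kappa'=(\kappa+1)(3\kappa+1)$ pairwise disjoint occurrences in any value.**

Let $p\le|z|$ be the least period of $z$. Let $Z$ be the set of words of length $|z|+p$ that begin with $z$ but do not end with $z$.

Suppose two occurrences of members of $Z$ start at a distance $d$ with $0<d\le|z|/2$. Then $d$ is a period of $z$, so $p\le d$. The two initial copies of $z$ overlap in at least $p$ letters, so their union has period $p$. This union has length at least $|z|+p$. Hence the first occurrence ends with $z$, a contradiction. So distinct occurrences start more than $|z|/2\ge(|z|+p)/4$ apart, and Step 2 applies to $Z$.

Partition the starting points of $z$ in a value into maximal progressions $i,i+p,\dots,i+kp$. The last point of a progression starts a member of $Z$, unless fewer than $|z|+p$ letters remain. Occurrences of $z$ are at least $p$ apart, so this exception happens at most once. There are therefore at most $\kappa+1$ progressions.

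The prefix of $z$ of length $p$ is primitive. Let $q$ be an unbordered conjugate of it, and put $t=\lceil|z|/p\rceil+1$. Then $q^t$ contains $z$, so it is foreign, and $tp\le3|z|$.

The occurrences in one progression cover a factor of a power of $q$. By Step 3, this factor has length less than $(\kappa t+1)p\le(3\kappa+1)|z|$. So each progression contributes at most $3\kappa+1$ disjoint occurrences.

**Step 5. Conclusion.**

For each equation $x=yy'$, take the shortest foreign suffix of $\sigma(y)$ and the shortest foreign prefix of $\sigma(y')$, when they exist. This gives a set $\Lambda$ of at most $2n$ foreign words.

Let $z\notin F^2$ be a factor of a value. By Step 1 it crosses an equation, say as $z=z_1z_2$. One of $z_1,z_2$ is foreign, so $z$ contains a member of $\Lambda$. By Step 4, a value therefore has at most $2n\kappa'$ disjoint factors outside $F^2$.

From a value, repeatedly remove the shortest prefix outside $F^2$. Each removed prefix lies in $F^2A\subseteq F^3$, and the final remainder lies in $F^2$. So the value lies in $F^{6n\kappa'+2}$. For the original set $F$, we may take $C(n,m)=m(6n\kappa'+2)$. ∎

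### Proof of Theorem A

Put $\varphi$ in normal form. For part 1, apply Theorem 4 to each disjunct, with $F$ consisting of $\varepsilon$, the letters and the factors of the $u_i$. The free variables, the conditions $x=a$ and the regular constraints are all preserved.

For part 2, let $F$ consist of the letters and the factors of the input word $w$. We first construct a formula whose quantifiers range over $F$.

By Theorem 4, we may replace each quantified variable that is not subject to a condition $x=a$ by a product of $C$ variables ranging over $F$. A constraint on the $h$-image of such a product is a finite disjunction of conjunctions of constraints on its factors.

Each equation now has the form $y_1\cdots y_r=z_1\cdots z_s$ with all variables in $F$. It holds exactly when the two factorizations have a common refinement $t_1\cdots t_{r+s}$, in which empty pieces are allowed. The pieces lie in $F$, and there are finitely many ways to group them. A condition $y_i=t_j\cdots t_{j'}$ can be written with triangular equations by naming prefixes of $y_i$, and these also lie in $F$. The same applies to the $z_i$.

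It remains to handle letters that do not occur in $w$. Replace each quantifier over $F$ by the disjunction of a quantifier over factors and the finitely many substitutions of a letter. Then rewrite the resulting atoms:

- An atom $a=yz$ becomes $(y=a\wedge z=\varepsilon)\vee(y=\varepsilon\wedge z=a)$.
- An atom without variables is evaluated.
- In an atom $x=yz$ where $x$ is a factor variable, a letter $a$ on the right is named by a new factor variable $t$ with $t=a$. This is correct because the atom can hold only if $a$ occurs in $w$.

The result is in EP-FC[REG], and it is in EP-FC if there were no regular constraints. ∎

### Proof of Corollary 1

Being a factor is expressible in EC, so EP-FC translates into EC, and likewise with regular constraints. Theorem A gives the converse. This proves (1), and also the statement about languages in (2).

By [F, FP], a relation is selectable by core spanners exactly when an EP-FC[REG] formula defines it on the factors of every word. Theorem A supplies such a formula for every EC[REG] relation. Conversely, translate such a formula into EC[REG] and set $\mathsf w=x_1\cdots x_k$.

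For (3), represent a factor by its two endpoints. Quantifiers become gates of polynomial fan-in, and atoms have constant-depth circuits of polynomial size.

For (4), regard the at most $k+2$ maximal constant blocks of the equation as parameters. The bound in Theorem 4 does not depend on the alphabet. ∎

## 4. The regular languages of word equations

We prove parts (a) and (b) of Theorem B together.

**(3) ⇒ (1).** Expressible languages are closed under union and product, and they include single words and $A^*$. If $w=r^k$ with $r$ primitive, then $w^*$ is defined by $\exists y\,(yr=ry\wedge x=y^k)$. In case (b), the language $(A^d)^*$ is defined by $\exists y\;|x|=d|y|$.

**(1) ⇒ (2).** Let $\varphi(x)$ define $L$, in normal form with at most $n$ equations in each disjunct. Suppose $p,q,u,v,s,t$ is an obstruction, balanced in case (b). Let the word $r$ lead from the initial state to $p$.

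For a large $k$, put $N=nk|u|+1$. Choose $z_1,\dots,z_N$ independently and uniformly from $\{u,v\}^k$, and let
$$w=r\,z_1\cdots z_N\,t\in L.$$

We claim that with positive probability each $z_i$ occurs exactly once in $w$. Fix $i$ and a shift $\delta>0$. Let $c$ be the last offset at which $u$ and $v$ differ. If $z_i$ occurs again $\delta$ places to the right, then in each of its $k$ blocks the letter at offset $c$ equals the letter $\delta$ places further on.

That second letter either lies to the right of the block or is the same for both choices of the block. Reveal the blocks from right to left. Each of the $k$ equalities then has conditional probability at most $1/2$. Negative shifts are symmetric, using the first offset at which $u$ and $v$ differ. The total failure probability is at most $N|w|2^{-k}$, which tends to $0$. This proves the claim.

Fix such a $w$, with $k\ge2$, and a solution $\sigma$ of some disjunct with $\sigma(x)=w$. The words $z_i$ are distinct, and fewer than $N$ words of length $k|u|$ cross an equation. So some $z_i$ crosses none.

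Apply Lemma 3 to $z_i$, with $f(z_i)=su^{k-1}$ and with $f$ the identity on all other words. Values of length at most one are unchanged. In case (b), all lengths are unchanged too. So $L$ contains
$$r\,z_1\cdots z_{i-1}\;su^{k-1}\;z_{i+1}\cdots z_N\,t .$$
But this word leads to the non-accepting state $q\cdot t$, a contradiction.

**(2) ⇒ (3).** The argument adapts the classical analysis of dot-depth $1/2$; compare [PW].

Given a morphism to a finite monoid, call an idempotent *rich* if it is the image of two distinct words of equal length. Let $\eta$ be the transition morphism of $\mathcal A$, and choose such a pair of words for each of its rich idempotents. In case (a), put $d=1$. In case (b), let $d\ge1$ be a common multiple of the lengths of the chosen words. Define $h:A^*\to M$ by
$$h(w)=\bigl(\eta(w),\ |w|\bmod d\bigr).$$

*Insertion claim.* Suppose $h(r)=h(r')$ is a rich idempotent of $h$, and $d$ divides $|s|$. Then $xry\in L$ implies $xrsr'y\in L$.

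To prove this, let $u,v$ be the pair chosen for $\eta(r)$. Let $p$ be the state reached by $xr$, and let $q=p\cdot sr'=p\cdot su$. Both $u$ and $v$ fix $p$ and $q$. If the claim failed, then $p,q,u,v,su,y$ would be an obstruction. In case (b) we have $|su|=j|u|$ for some $j\ge1$, and replacing $u,v$ by $u^j,u^{j-1}v$ makes the obstruction balanced. This proves the claim.

Let $T$ be the set of words having no nonempty factor whose $h$-image is a rich idempotent. It is regular and factorial.

*The language $T$ is bounded.* Otherwise, a trim DFA for $T$ has non-commuting loops $f,g$ at some state, so $\{f,g\}^*\subseteq T$. Choose $\omega\ge1$ such that all $\omega$-th powers in $M$ are idempotent. The words $f'=f^{\omega|g|}$ and $g'=g^{\omega|f|}$ are distinct, have equal length, and have idempotent images. Then $(f'f'g')^\omega$ and $(f'g'g')^\omega$ are distinct words of $T$ with equal length and the same idempotent image. This contradicts the definition of $T$.

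For $\mu\in M$ and a rich idempotent $e$, put
$$T_\mu=T\cap h^{-1}(\mu),\qquad G_e=TA\cap h^{-1}(e),\qquad J_e=G_e\ \cup\ G_e(A^d)^*G_e .$$
The languages $T_\mu$ and $G_e$ are bounded and regular. So every product
$$T_{\mu_1}J_{e_1}\cdots T_{\mu_k}J_{e_k}T_{\mu_{k+1}} \tag{2}$$
has the form required in condition (3) of the theorem. It suffices to show that each $w\in L$ lies in such a product that is contained in $L$ and has $k\le|M|^2$.

We factor $w=t_1m_1\cdots t_km_kt_{k+1}$ from left to right. If the unread part lies in $T$, it is the last factor. Otherwise, its shortest prefix outside $T$ has the form $t_ir$, with $t_i\in T$ and $r\in G_{e_i}$ for some rich $e_i$. Put
$$\alpha_i=h(t_1m_1\cdots t_i)\,e_i .$$
Let $m_i$ be the longest word of $J_{e_i}$ such that $t_1m_1\cdots t_im_i$ is a prefix of $w$ with image $\alpha_i$. The word $r$ is a candidate, so $m_i$ exists.

Suppose $(\alpha_i,e_i)=(\alpha_j,e_j)$ with $i<j$. The word $m_it_{i+1}\cdots t_jm_j$ begins and ends with disjoint members of $G_{e_i}$. Its length is divisible by $d$, because $\alpha_i=\alpha_j$ and all words of $J_{e_i}$ have length divisible by $d$. So it is a longer candidate for $m_i$, which is impossible. Hence $k\le|M|^2$.

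Take $\mu_i=h(t_i)$. The product (2) then contains $w$. By construction,
$$h(w)=\mu_1e_1\cdots\mu_ke_k\mu_{k+1},$$
so $T_{\mu_1}G_{e_1}\cdots G_{e_k}T_{\mu_{k+1}}\subseteq L$. Every word of (2) arises from a word of this smaller product by at most $k$ applications of the insertion claim. So (2) is contained in $L$.

**Complexity.** An obstruction can be guessed letter by letter while storing a constant number of states. The words $u$ and $v$, and also $s$ in the balanced case, are guessed in parallel. Since NL is closed under complement, Theorem B follows. ∎

For example, over $\{a,b\}$ the language $(aa\cup bb)^*$ is FC-definable [TSF]. It has a balanced obstruction with $u=aa$, $v=bb$ and $s=ab$. So word equations cannot express it, even with arbitrary length constraints.

## 5. Every level of FC

Let $h:A^*\to M$ be a morphism to a finite monoid that recognizes both $L_1$ and $L_2$. Put
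$$P=|M|,\qquad D=(P!)^2,\qquad R=2D+4P .$$
Call a word *periodic* if it has a period at most $P$. The periodic words form a bounded regular language. Let $Q$ be the set of words with no periodic factor of length $R$.

A **run** in a word is a maximal periodic interval of length at least $2P$. By Fine–Wilf, two periodic intervals that share at least $2P$ letters have the same least period, and their union is periodic. So distinct runs share fewer than $2P$ letters.

A property is $\Delta_1$ if both it and its negation are $\Sigma_1$. We repeatedly use the following substitution principle. For $n\ge1$, a $\Sigma_n$ formula remains $\Sigma_n$ if we replace its atoms by $\Delta_1$ properties and restrict its quantifiers to a $\Delta_1$ domain. Indeed, the new matrix is $\Delta_1$, so its quantifiers can be absorbed into the last block.

### 5.1 Proof of (3) ⇒ (1)

Represent positions by prefixes of the word. The prefix relation and its negation are both expressible in EC.

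In a DFA for a bounded language $K$, a reachable state with two distinct loops of equal length cannot reach an accepting state. So neither $K$ nor its complement has an obstruction, and both are expressible by Theorem B.

By Theorem A, the domain and all atoms of FO[Bd] are therefore $\Delta_1$ in FC. The substitution principle finishes the proof.

### 5.2 Proof of (1) ⇒ (2)

We insert rapidly growing powers into a word, without changing its $h$-image, until every long factor is unique. Sparse exponents are also used in [TSF], following Lynch [Ly]. Here we must treat all words of $Q$ and preserve the alternation level.

**The inflated word.** Let $w=w_1\cdots w_m$ with $w_i\in A$. For a position $i$, let $u_i$ be the shortest nonempty word $u$ such that $w[0,i)$ has a suffix $xu$ with $|xu|\le P$ and $h(xu)=h(x)$. If there is none, put $u_i=\varepsilon$. Then:

- $u_i$ depends only on the last $\min(i,P)$ letters before $i$.
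- $h(w[0,i)\,u_i)=h(w[0,i))$.
- If $0\le j\le m-P$, then one of $u_{j+1},\dots,u_{j+P}$ is nonempty. This is because two of the $P+1$ prefixes of $w[j,j+P)$ have the same image.

For a parameter $N>R+6P$, put
$$e_i=N^{i+1},\qquad b_i=u_i^{e_i},\qquad \widehat w=b_0\,w_1\,b_1\cdots w_m\,b_m .$$
By induction on prefixes, $h(\widehat w)=h(w)$. We call the nonempty $b_i$ *insertions*.

The positions of $\widehat w$ correspond bijectively to the pairs $(i,x)$ with $0\le i\le m$ and $0\le x\le|u_i|e_i$. The pair $(i,x)$ is the position $x$ letters into $b_i$. An interval from $(i,x)$ to $(j,y)$ has *span* $j-i$.

**Lemma 6.** *If $w\in Q$, then a word spelled by an interval of span greater than $2R+P$ occurs only once in $\widehat w$.*

*Proof.* Consider a run of $\widehat w$ with least period $p$. Each insertion either lies inside the run or meets it in fewer than $2P$ letters. In the first case its length is divisible by $p$, by Fine–Wilf.

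Remove from the run all complete insertions, and the at most two partial insertions at its ends. What remains is a factor of $w$ with period $p$. Since $w\in Q$, the run contains fewer than $R$ original letters.

A run containing no complete insertion thus has length at most $R+4P<N$. Otherwise, let $b_j$ be the last insertion it contains. Its length $\lambda$ satisfies
$$e_j\le\lambda\le R+4P+2Pe_j<e_{j+1}.$$
So $\lambda$ determines $j$, and only one run contains $b_j$. Hence a run of length at least $N$ is the only run of that length.

Now take an interval $I$ from $(i,x)$ to $(j,y)$ with $j-i>2R+P$. There is an insertion $b_k$ with $i+R<k\le i+R+P$. The run containing $b_k$ has fewer than $R$ original letters, so it contains neither $w_{i+1}$ nor $w_j$. Thus this run and its two neighbouring letters lie inside $I$.

Any occurrence of the same word therefore has a run of the same length at the same offset. That must be the same run, so the occurrence is $I$. ∎

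**Lemma 7.** *Let $\varphi$ be a $\Sigma_n$ sentence of FC. There are a $\Sigma_n[\mathrm{Fin}]$ sentence $\psi$ and an integer $N_0\ge1$ such that, for every positive multiple $N$ of $N_0$ and every $w\in Q$,*
$$w\models\psi\iff\widehat w\models\varphi .$$

*Proof.* We translate $\varphi$ in four stages. The formulas produced in the first three do not depend on $N$.

*Stage 1: positions of $\widehat w$.* Represent each factor by its two endpoints. Use the order, predicates for the first and last positions, the letter predicates $a(\cdot,\cdot)$, and a four-place predicate Eq stating that two intervals spell the same word.

Every FC atom is existentially definable in this vocabulary. So is its negation, since by Theorem A the negation is equivalent to an EP-FC formula. Thus $\varphi$ becomes a $\Sigma_n$ sentence about positions of $\widehat w$.

*Stage 2: indices and integers.* Replace each position by a pair $(i,x)$, where the *index* $i$ ranges over $\{0,\dots,m\}$ and $x$ ranges over $\mathbb Z$.

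A *local condition* has the form $i+c\le j+c'$ or $w_{i+c}=a$. Here $i,j$ are index variables, min or max, and $c,c'$ are integer constants. A letter condition is false when its index is out of range. Local conditions are $\Delta_1[\mathrm{Fin}]$.

Call a formula *simple* if it is a Boolean combination of local conditions and of Presburger formulas applied to integer variables and to terms $e_{i+c}$ with $c\ge0$.

Local conditions determine $u_i$. So the domain condition, the order and the endpoint predicates are simple. By Lemma 6, Eq holds exactly when the two intervals coincide, or both have span at most $2R+P$ and spell the same word.

For intervals of bounded span, local conditions distinguish finitely many cases. In each case the relevant part of $\widehat w$ has the form
$$v_0^{e_i}\,a_1\,v_1^{e_{i+1}}\cdots a_l\,v_l^{e_{i+l}},$$
with fixed words $v_r$ and fixed letters $a_r$. The length of such a word, and the relation "its $z$-th letter is $a$", are Presburger definable from $z$ and the exponents. Hence so is equality of factors of two such words. It follows that Eq and the letter predicates are simple.

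We now have a sentence with a $\Sigma_n$ prefix of index and integer quantifiers, and a simple matrix.

*Stage 3: removing integer quantifiers.* We use the test-point method; compare [Co, BL]. Consider the innermost integer quantifier. By duality, assume that it is existential:
$$\exists x\;\mathsf Q_1i_1\cdots\mathsf Q_ri_r\;\theta .$$

By Presburger quantifier elimination, we may assume that $x$ occurs in $\theta$ only in congruences and in comparisons of $cx$ with a term $t(\bar\imath)$. Here $c\ge1$, and $t$ is an integer affine combination of the other integer variables and of terms $e_{i+c'}$. Let $H$ be a common multiple of the moduli.

Fix $w$, $N$ and the outer variables. As $\bar\imath$ varies, the thresholds $t(\bar\imath)/c$, together with $0$, form a finite set. On each open interval of the complement of this set, the truth of $\mathsf Q_1i_1\cdots\mathsf Q_ri_r\,\theta$ depends only on $x\bmod H$. So if there is a witness $x$, there is one of the form $\lfloor t(\bar\jmath)/c\rfloor+k$ with $|k|\le H$. The formula is therefore equivalent to
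$$\exists\bar\jmath\ \bigvee_{(t,c)}\ \bigvee_{|k|\le H}\ \mathsf Q_1i_1\cdots\mathsf Q_ri_r\;\theta\bigl[x:=\lfloor t(\bar\jmath)/c\rfloor+k\bigr],$$
where the pair $(t,c)=(0,1)$ is included.

The new matrices are simple. After renaming bound variables, the finitely many identical prefixes can be merged block by block. So we have replaced an existential integer quantifier by existential index quantifiers, without adding alternations. Repeating this removes all integer quantifiers.

*Stage 4: removing arithmetic.* Make the remaining Presburger formulas quantifier-free. Each arithmetic atom is then a congruence or a sign condition on an expression
$$c_0+\sum_{r\ge1} c_r\,e_{i_r+d_r}.$$
Choose $N_0>R+6P$ divisible by all moduli and larger than $\sum_{r\ge0}|c_r|$ for every atom.

For a multiple $N$ of $N_0$, each congruence depends only on $c_0$. To find the sign of the expression, collect terms with equal indices. The sign is that of the nonzero collected coefficient with the largest index, or that of $c_0$ if there is none. This depends only on the order type of the numbers $i_r+d_r$.

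So the matrix becomes a Boolean combination of local conditions, the same for all such $N$. This gives $\psi$. ∎

Suppose $\varphi$ separates $L_1$ from $L_2$. Since $h(\widehat w)=h(w)$, the sentence $\psi$ separates $L_1\cap Q$ from $L_2\cap Q$.

### 5.3 Proof of (2) ⇒ (3)

We shorten each word $w$ to a word $w^\circ\in Q$ with the same $h$-image, and interpret $w^\circ$ in $w$ by $\Delta_1[\mathrm{Bd}]$ formulas.

For each run $[s,t)$ of length at least $R$, choose $r\in[D,2D)$ with $r\equiv t-s-4P\pmod D$. Call the interval $[s+2P+r,\ t-2P)$ its **gap**. The length of the gap is a positive multiple of $D$. Since distinct runs share fewer than $2P$ letters, no gap of another run meets $[s-1,t+1)$. Let $w^\circ$ be obtained by deleting all gaps.

*We have $h(w^\circ)=h(w)$.* The intervals $[s+2P,t-2P)$ are pairwise disjoint. If the run has period $p\le P$, this interval changes from $v^kv'$ to $v^{k'}v'$, where $|v|=p$ and $|v'|<p$. Here $k'\ge D/p\ge P!$, and $P!$ divides $k-k'$. Since $h(v)^{P!}$ is idempotent, the image is unchanged.

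*We have $w^\circ\in Q$.* A shortened run is periodic and has length less than $R$. It keeps its first and last $2P$ letters and its neighbouring letters, so it is a run of $w^\circ$. Its deletion point is at least $2P$ letters from either end.

Suppose $w^\circ$ had a run $J$ of length at least $R$. Then $J$ shares fewer than $2P$ letters with each shortened run, so it has no deletion point in its interior. Hence $J$ is an interval of $w$, and it lies in a run of $w$ of length at least $R$. It then lies in the shortened version of that run, which is too short to contain it.

*The interpretation.* The property "$[s,t)$ is a run" is $\Delta_1[\mathrm{Bd}]$. It says that the interval is periodic and long enough, and that neither one-letter extension is periodic.

The property "$[i,j)$ is a gap" is $\Delta_1[\mathrm{Bd}]$ as well. It says that $w[i,j)$ is a nonempty periodic word of length divisible by $D$, and that $[i-2P-r,\,j+2P)$ is a run for some $r\in[D,2D)$.

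Represent the positions of $w^\circ$ by the *kept* positions of $w$. These are the positions $k$ for which no gap $[i,j)$ satisfies $i<k\le j$. Not being kept is clearly $\Sigma_1$. Being kept is also $\Sigma_1$, because it holds exactly in the following cases:

- The interval $[k-2P,k+2P)$ does not exist or is not periodic.
- There is a run containing this interval, necessarily unique, and either that run is shorter than $R$ or its gap does not remove $k$.

The order, min and max are inherited from $w$. For kept positions $k,k'$, the predicate $a(k,k')$ holds in $w^\circ$ exactly when $w[k'-1,k')=a$ and either $k'=k+1$ or $[k,k'-1)$ is a gap. This is $\Delta_1[\mathrm{Bd}]$.

For finite $K$, both $K(k,k')$ and its negation are existential in the order and the letter predicates, since one only has to guess boundedly many successive positions.

By the substitution principle, each $\Sigma_n[\mathrm{Fin}]$ sentence $\psi$ gives a $\Sigma_n[\mathrm{Bd}]$ sentence that holds in $w$ exactly when $w^\circ\models\psi$. If $\psi$ separates $L_1\cap Q$ from $L_2\cap Q$, the new sentence separates $L_1$ from $L_2$.

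All three translations commute with Boolean operations, provided that in Lemma 7 we use a common $N$ for the finitely many sentences involved. This gives the statement for $\mathrm B\Sigma_n$. For definability, take $L_2=A^*\setminus L_1$, and note that FO[Bd] defines only regular languages. Theorem C is proved. ∎

### 5.4 Proof of Corollary 2

Separation of regular languages is decidable for FO[Fin], which defines the star-free languages [PZ1]. It is also decidable for the levels $\Sigma_1,\Sigma_2,\Sigma_3,\mathrm B\Sigma_1,\mathrm B\Sigma_2$ of the dot-depth hierarchy [Pl, PZ3, PZ4]. Theorem C transfers these results to FC; for the full logic, note that $Q$ does not depend on $n$. By Theorem A, EC defines the same languages as the $\Sigma_1$ fragment of FC.

For the last claim, fix $n$. By [BK], some star-free language $L\subseteq\{a,b\}^*$ is not definable in $\Sigma_n[\mathrm{Fin}]$. Let $L'$ be its image under the substitution $a\mapsto ab^+$, $b\mapsto aab^+$. The blocks and their types are first-order definable, so $L'$ is star-free.

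Suppose $L'$ were $\Sigma_n$-definable in FC. By Theorem C, some $\Sigma_n[\mathrm{Fin}]$ sentence would agree with $L'$ on the corresponding language $Q$. The morphism $a\mapsto ab^P$, $b\mapsto aab^P$ maps every word into $Q$: a factor of length $R$ contains both $b^P$ and $a$, and so it is not periodic. Dot-depth levels are closed under inverse non-erasing morphisms. Hence $L$ would be definable in $\Sigma_n[\mathrm{Fin}]$, a contradiction. ∎

## 6. Limits of the results

The constant in Theorem A is computable, but our use of Dickson's lemma gives no good estimate for it. In particular, the theorem does not settle whether satisfiability of word equations is in NP. Theorem C characterizes every level of FC. For levels not listed in Corollary 2, it reduces decidability to the separation problem for the same level of the dot-depth hierarchy.
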